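\documentclass[envcountsame]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{fact}{Fact}
\newtheorem{obs}{Observation}
\newcommand{\pat}{\mathrm{pat}}

\title{On the Parameterized Complexity of Reconfiguring Cuts and Cycle Transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\sloppy

\begin{abstract}
Given two solutions of size at most $k$ to a deletion problem, we ask whether
one can be changed into the other by adding and removing single elements,
passing only through solutions of size at most $k$. With $k$ as the parameter,
this is known to be fixed-parameter tractable for \textsc{Vertex Cover} and
\textsc{Feedback Vertex Set}, but the question has remained open for the main
graph separation problems.

We prove fixed-parameter tractability for \textsc{Odd Cycle Transversal},
\textsc{Multiway Cut}, \textsc{Subset Feedback Vertex Set}, and \textsc{Group
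Feedback Vertex Set} over an arbitrary group, and for their edge versions. All
of these follow from one theorem, which replaces long narrow parts of a graph by
small gadgets until few minimal solutions remain. The theorem does not extend to
all tractable separation problems. Reconfiguring \textsc{Multicut} is
XL-complete, and reconfiguring \textsc{Directed Feedback Vertex Set} within a
given number of steps is $W[1]$-hard, both parameterized by $k$.
\end{abstract}

\section{Introduction}

A deletion problem asks for a small set of vertices or edges whose removal gives
a graph some property. In its reconfiguration version we are handed two such
sets $S$ and $T$ of size at most $k$. We must decide whether $S$ can be changed
into $T$, one element at a time, so that every set along the way is again a
solution of size at most $k$. One may think of $k$ guards who keep the parts of
a network apart, and who must take up new posts without ever leaving a gap.

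Questions of this kind are often PSPACE-complete~\cite{IDHPSUU11}. Their
parameterized study, surveyed in~\cite{BMNS24}, was begun by Mouawad, Nishimura,
Raman, Simjour, and Suzuki~\cite{MNRSS17}. They proved that reconfiguring
\textsc{Vertex Cover}, \textsc{Bounded Hitting Set}, and \textsc{Feedback Vertex
Set} is fixed-parameter tractable in $k$, and Saito and Tamura~\cite{ST26}
recently treated deletion to generalized forests. Much less is known about cuts.
Gomes et al.~\cite{GLMMOSZ23} give algorithms for separators of \emph{minimum}
size between two vertices. M\"ahlmann et al.~\cite{MOSSSTV26} handle vertex cuts
in minor-free graphs, with the budget of moves as the parameter. For \textsc{Odd
Cycle Transversal}, the problem is $W[1]$-hard in the number of
steps~\cite{MNRSS17}. To our knowledge, the complexity for the parameter $k$ was
unknown for \textsc{Odd Cycle Transversal}, \textsc{Multiway Cut},
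\textsc{Subset} and \textsc{Group Feedback Vertex Set}, \textsc{Multicut}, and
\textsc{Directed Feedback Vertex Set}, although finding one solution is
fixed-parameter tractable in each
case~\cite{BDT18,CLLOR08,CPP16,M06,MR14,RSV04}.

The key idea of Mouawad et al.\ is that a reconfiguration sequence can be
confined to the union of the minimal solutions. It therefore suffices to reduce
the instance until this union is small, as long as the reduction accounts for
spare capacity. For cuts, the obstacle is that a long narrow part of the graph
can be severed in arbitrarily many places. An ordinary kernel may keep one
cheapest place and forget the others. In reconfiguration, a cut may have to
travel the whole length of the part, and whether it can do so depends on the
capacity that the rest of the solution leaves free at each moment.

We show that the middle of such a part, which we call a \emph{corridor}, matters
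only through one number: the capacity needed to carry a cut across it. We can
thus replace it by a small \emph{lock}, a variant of the biclique that Mouawad
et al.\ use in their hardness proofs to force capacity to be freed. A graph
without long corridors has few minimal solutions, and their argument then
applies. This gives a general theorem (Section~\ref{sec-fpt}), from which we
obtain fixed-parameter algorithms on arbitrary graphs for reconfiguring
\textsc{Group Feedback Vertex Set}, and hence \textsc{Odd Cycle Transversal},
\textsc{Multiway Cut}, and \textsc{Subset Feedback Vertex Set}.

Several ingredients have precedents outside reconfiguration. Turning a given
solution into terminals goes back to Reed, Smith, and Vetta~\cite{RSV04}, and
was done for groups in~\cite{CPP16}. Our search for corridors uses chains of
minimum separators as in~\cite{MOR13} and the measure of~\cite{CLL09}. Pushing
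cuts along disjoint paths and rescheduling work to a moment of peak capacity are
familiar from the study of pathwidth~\cite{BK96,L98}. The overall recursion is a
form of recursive understanding~\cite{CCHPP16}.

The two remaining problems behave differently (Section~\ref{sec-hard}).
Reconfiguring \textsc{Multicut} is XL-complete and $W[1]$-hard. Reconfiguring
\textsc{Directed Feedback Vertex Set} is $W[1]$-hard when the input also bounds
the number of steps, a setting in which the undirected problem is
tractable~\cite{MNRSS17}. Our algorithms decide whether a sequence exists and do
not minimize its length, while our result for digraphs needs the length bound.

\section{Preliminaries}

We write $[n]$ for $\{1,\ldots,n\}$. A set \emph{separates} two vertex sets if
it meets every path between them; unless stated otherwise, it may intersect
them. A problem is in FPT if it can be solved in time $f(k)\,|x|^{O(1)}$, and in
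XL if it can be solved in space $f(k)\log|x|$, where $x$ is the input, $k$ is
the parameter, and $f$ is computable. XL-hardness refers to parameterized
logspace reductions.

In each of our problems, every superset of a feasible set is feasible. Given a
bound $k$, a \emph{solution} is a feasible set of size at most $k$, and we refer
to its elements as \emph{tokens}.

\begin{definition}
A \emph{reconfiguration sequence} is a sequence of solutions in which each is
obtained from the previous one by a \emph{step}, that is, by adding or removing
one element. \textsc{$Q$ Reconfiguration} asks, for an instance of $Q$, a bound
$k$, and solutions $S$ and $T$, whether such a sequence leads from $S$ to $T$.
In the \emph{bounded-length variant}, the input also contains an upper bound
$\ell$ on the number of steps.
\end{definition}

A vertex set is feasible for \textsc{Odd Cycle Transversal} if it meets all odd
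cycles, for \textsc{Subset Feedback Vertex Set} if it meets all cycles through
given terminals, and for \textsc{Directed Feedback Vertex Set} if it meets all
directed cycles. For \textsc{Multiway Cut}, it must consist of non-terminals and
separate every two terminals. For \textsc{Multicut}, it must separate the two
vertices of each of a list of \emph{requests}.

In \textsc{Group Feedback Vertex Set}, each edge of a multigraph is oriented and
labelled by an element of a group whose operations take polynomial time. The
label of a walk is the product of its edge labels, inverted for edges traversed
backwards. A closed walk is \emph{null} if its label is the identity. A set $X$
is feasible if all cycles of $G-X$ are null or, equivalently, if all closed
walks of $G-X$ are null. A solution can be found, if one exists, in time
$2^{O(k\log k)}$ times a polynomial~\cite{CPP16}.

We use the idea of Mouawad et al.~\cite{MNRSS17} in the following form. A
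\emph{chain} from $S$ to $T$ is a sequence of solutions $X_0,\ldots,X_m$ with
$X_0\subseteq S$, $X_m\subseteq T$, and $|X_i\cup X_{i+1}|\le k$ for all $i<m$.

\begin{fact}\label{fact-chain}
There is a reconfiguration sequence from $S$ to $T$ if and only if there is a
chain from $S$ to $T$. The chain can be chosen to consist of inclusion-minimal
solutions.
\end{fact}

Indeed, a reconfiguration sequence is a chain, and it remains one when its
members are shrunk to minimal solutions. Conversely, we can pass from $X_i$ to
$X_{i+1}$ through their union. The answer thus depends only on $S$, $T$, $k$,
and the minimal solutions. If these all lie in a known set $U$, it can be found
by searching a graph with at most $(|U|+1)^k$ nodes.

\section{Fixed-Parameter Tractability Results}\label{sec-fpt}

We consider problems in which feasibility depends only on which of a few vertex
sets remain connected. Throughout, we may assume that $k\ge1$.

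\begin{definition}
A \emph{coloured graph} is a graph $H$ with sets
$A_1,\ldots,A_t\subseteq V(H)$, its \emph{colours}, which may overlap. The
\emph{pattern} $\pat(X)$ of a set $X$ consists of the pairs $(i,j)$ such that
some component of $H-X$ meets both $A_i$ and $A_j$.

A \emph{pattern instance} consists of a coloured graph $H$, a set $\Sigma$
disjoint from $V(H)$, a polynomial-time predicate $\Phi$, a bound $k$, and two
solutions $S,T\subseteq\Sigma$. A set $X\subseteq\Sigma\cup V(H)$ is feasible if
$\Phi(X\cap\Sigma,\pat(X))$ holds. We require $\Phi$ to remain true when its
first argument grows or its second argument shrinks.
\end{definition}

\begin{obs}\label{obs-pairs}
Let $S,T\subseteq\Sigma\subseteq V(G)$. The requirement that certain pairs of
vertices of $\Sigma$ be separated in $G$ is expressed by a pattern instance on
$G-\Sigma$, whose colours are the neighbourhoods of the vertices of $\Sigma$.
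\end{obs}

\begin{proof}
Form a graph on $\Sigma\setminus X$ whose edges are those of $G$ together with
the pairs in $\pat(X)$. Two of its vertices are connected in this graph exactly
when they are connected in $G-X$. \qed
\end{proof}

\begin{theorem}\label{thm-pattern}
Reconfiguration of pattern instances is in FPT when parameterized by
$k+t+|\Sigma|$.
\end{theorem}

We prove the theorem in the next two subsections. Two coloured graphs are
\emph{$k$-equivalent} if exchanging one for the other, in any pattern instance
with bound at most $k$, yields a pattern instance with the same answer.

\subsection{Shortening Corridors}

A \emph{segment} of width $w\ge1$ is a connected graph $M$ with two disjoint
sets $K$ and $K'$ of $w$ vertices, its \emph{ends}, that are joined by $w$
disjoint paths. Its \emph{barrier} $\beta(M)$ is the least $b$ for which there
is a sequence $K=D_0,\ldots,D_r=K'$ of sets separating $K$ from $K'$ in $M$ with
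$|D_i\cup D_{i+1}|\le b$ for all $i<r$. Every $D_i$ has size at least $w$, and
$K,K'$ is itself such a sequence, so $w+1\le\beta(M)\le2w$.

For $1\le d\le w$, the \emph{lock} $\Lambda(w,d)$ is the segment whose only
vertices are its ends $K=\{u_1,\ldots,u_w\}$ and $K'=\{v_1,\ldots,v_w\}$. It has
the edges $u_iv_i$ for all $i$, the edges $u_iv_j$ for all $i,j\le d$, and all
edges inside $K$.

\begin{lemma}\label{lem-lock}
The barrier of $\Lambda(w,d)$ is $w+d$.
\end{lemma}

\begin{proof}
A set separates $K$ from $K'$ exactly when it covers all edges between them. It
then contains one side of the biclique and an endpoint of each of the other
$w-d$ matching edges. In any sequence from $K$ to $K'$, two consecutive sets
together contain both sides of the biclique, so their union has size at least
$w+d$. This is attained by first switching the biclique and then switching the
other matching edges one at a time. \qed
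\end{proof}

\begin{definition}
A \emph{weak corridor} of width $w\ge1$ and length $N$ in $H$ consists of
subgraphs $B_1,\ldots,B_N$ with union $B$, pairwise disjoint sets
$K_0,\ldots,K_N$ of size $w$, and a set $Y\subseteq V(H)\setminus V(B)$ of
\emph{apices}, such that:
\begin{description}
\item[(C1)] $B_i$ contains $K_{i-1}$, $K_i$, and $w$ disjoint paths between
them;
\item[(C2)] $V(B_i)\cap V(B_{i+1})=K_i$, and $B_i$ and $B_j$ are disjoint if
$|i-j|\ge2$;
\item[(C3)] every edge of $H$ with an endpoint in $V(B)\setminus(K_0\cup K_N)$
belongs to $B$ or has its other endpoint in $Y$.
\end{description}
A \emph{feature} is a colour or the neighbourhood of an apex. A weak corridor is
a \emph{corridor} if moreover:
\begin{description}
\item[(C4)] every $B_i$ is connected, and hence a segment;
\item[(C5)] every feature that meets $B$ meets every $B_i$.
\end{description}
\end{definition}

The paths in (C1) concatenate to $w$ disjoint paths from $K_0$ to $K_N$, which
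we fix and call the \emph{tracks}. A \emph{cut} is a subset of $V(B)$ that
separates $K_0$ from $K_N$ in $B$. Each cut meets every track.

A \emph{centred corridor} has $12k+1$ segments, renumbered
$B_{-6k},\ldots,B_{6k}$. It satisfies (C1)--(C5), except that features need not
meet its \emph{middle} $M=B_0$. We denote the left and right ends of $M$ by $K$
and $K'$, and the unions of the segments with negative and positive indices by
$B_-$ and $B_+$. The next two lemmas concern a centred corridor.

\begin{lemma}\label{lem-local}
Let $i\le-2$ and $j\ge2$. Let $I$ consist of the vertices of
$B_{i+1},\ldots,B_{j-1}$ that lie in neither $B_i$ nor $B_j$, and let $O$ be a
set that misses $B_i,\ldots,B_j$. For $C\subseteq I$, the pattern of $O\cup C$
is determined by the coloured graph $H-O-I$, its subgraphs $B_i$ and $B_j$, and
whether $C$ is a cut.
\end{lemma}

\begin{proof}
By (C2) and (C3), a neighbour of $I$ outside $I$ lies in $B_i$ or $B_j$, or is
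an apex. By (C5), such an apex has neighbours in both $B_i$ and $B_j$. These two
segments are connected and are missed by $O\cup C$. Hence the only new
connection that can arise from adding $I\setminus C$ to $H-O-I$ is a path from
$B_i$ to $B_j$ through $I\setminus C$. Such a path exists exactly when $C$ is
not a cut.

Each added vertex joins the component of $B_i$, the component of $B_j$, or a
component contained in $I$. Every colour that meets $I$ already meets both $B_i$
and $B_j$, so the colours of the added vertices contribute no further
pairs. \qed
\end{proof}

To \emph{replace} $M$ by a lock on $K\cup K'$, we delete the other vertices of
$M$ and the edges of $M$ that lie in no other segment, and we add the edges of
the lock.

\begin{lemma}\label{lem-replace}
Let $H'$ be obtained from $H$ by replacing $M$ by a lock $M'$ with
$\min\{\beta(M'),k+1\}=\min\{\beta(M),k+1\}$. Then $H$ and $H'$ are
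$k$-equivalent.
\end{lemma}

\begin{proof}
The graph $H'$ has a centred corridor with middle $M'$ and the same other
segments. We use only this, the agreement of $H$ and $H'$ outside the middle,
and the assumption on barriers, so the argument is symmetric. Fix a pattern
instance on $H$ with bound $c\le k$. By Lemma~\ref{lem-local} with
$C=\emptyset$, the sets $S$ and $T$ are also solutions in $H'$. By
Fact~\ref{fact-chain}, it suffices to turn a chain $X_0,\ldots,X_m$ of minimal
solutions in $H$ into a chain in $H'$.

\smallskip\noindent\emph{The shape of a minimal solution.}
A minimal solution $X$ meets at most $2k$ segments. So the first segment $B_i$
and the last segment $B_j$ that it misses satisfy $i\le-4k$ and $j\ge4k$. With
$I$ as in Lemma~\ref{lem-local}, let $C=X\cap I$ and $O=X\setminus C$. Then $O$
meets only segments $B_h$ with $|h|>4k$. By Lemma~\ref{lem-local} and
minimality, $C$ is empty or is a minimal cut.

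A minimal cut meets consecutive segments. For suppose that it misses $B_h$ and
has vertices on both sides of $B_h$. Neither side alone is a cut, so $B_h$ can
be reached from both ends of the corridor while avoiding the cut. As $B_h$ is
connected, this is a contradiction.

Call a set \emph{central} if it lies in the corridor and meets only segments
$B_h$ with $|h|<4k$. Lemma~\ref{lem-local} gives the following.
\begin{quote}
$(*)$ If $C\ne\emptyset$, then $O\cup C'$ is feasible in $H'$ for every central
cut $C'$ of $H'$.
\end{quote}

\noindent\emph{Projections.}
For $C\subseteq V(B)$, let $\pi_-(C)$ consist of $C\cap V(B_-)$ together with
the vertex of $K$ on each track that $C$ meets outside $B_-$. Define $\pi_+(C)$
symmetrically, using $B_+$ and $K'$. Let $\pi_0(C)$ consist of $C\cap V(M)$, the
vertex of $K$ on each track that $C$ meets in $B_-$, and the vertex of $K'$ on
each track that $C$ meets in $B_+$. Each of these maps $\pi$ is induced by a
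partial map on vertices, so
\begin{equation}\label{eq-proj}
|\pi(C)\cup\pi(C')|\le|C\cup C'|.
\end{equation}

Let $C$ be a cut. Then $\pi_-(C)$ separates the left end of the corridor from
$K$ in $B_-$, since a path avoiding it could be continued along a track so as to
avoid $C$. Hence $\pi_-(C)$ is a cut in $H'$ as well, and so is $\pi_+(C)$. In
the same way, $\pi_0(C)$ separates $K$ from $K'$ in $M$. Call $C$ a \emph{left
cut} if it lies in $B_-$ and misses $M$, and define \emph{right cuts}
symmetrically. The triple $(\pi_-(C),\pi_0(C),\pi_+(C))$ equals $(C,K,K')$ for a
left cut and $(K,K',C)$ for a right cut.

\smallskip\noindent\emph{Rebuilding the chain.}
Write $X_i=O_i\cup C_i$ as above. If $X_i$ misses $M$, then $C_i$ is empty, a
left cut, or a right cut. In each case $X_i$ is a solution in $H'$ by
Lemma~\ref{lem-local}, and we keep it. In particular, we keep $X_0$ and $X_m$,
which lie in $\Sigma$. It remains to take a maximal run $X_a,\ldots,X_z$ of
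members that meet $M$, and to connect $X_{a-1}$ to $X_{z+1}$ in $H'$.

The cuts $C_a,\ldots,C_z$ meet only segments $B_h$ with $|h|<2k$. If $C_{a-1}$
intersects $C_a$, it is therefore central. If it does not, then for this run we
redefine $O_{a-1}=X_{a-1}$ and $C_{a-1}=\emptyset$. We treat $C_{z+1}$ in the
same way, comparing it with $C_z$. For $a-1\le i\le z$, the set
$O_i\cup O_{i+1}$ is now disjoint from $C_i\cup C_{i+1}$, and so
\begin{equation}\label{eq-cap}
|O_i\cup O_{i+1}|+|C_i\cup C_{i+1}|\le c.
\end{equation}
All of $C_{a-1},\ldots,C_{z+1}$ and their projections are central.

Suppose that neither $C_{a-1}$ nor $C_{z+1}$ is a right cut. Then $\pi_-$ fixes
both, and we use the sets $O_i\cup\pi_-(C_i)$ for $a-1\le i\le z+1$. They form a
chain in $H'$ by $(*)$, (\ref{eq-proj}), and (\ref{eq-cap}). If neither is a
left cut, we use $\pi_+$ instead.

In the remaining case we may assume by symmetry that $C_{a-1}$ is a left cut and
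$C_{z+1}$ is a right cut. Choose $p$ with $a-1\le p\le z$ to maximize
$b=|C_p\cup C_{p+1}|$. The sets $\pi_0(C_i)$ lead from $K$ to $K'$ and show that
$\beta(M)\le b\le k$. Hence $\beta(M')\le b$. Let $D_0,\ldots,D_r$ witness this;
these sets are central cuts of $H'$. We concatenate the five sequences
\[
\begin{array}{ll}
O_i\cup\pi_-(C_i)\qquad & \text{for } i=a-1,\ldots,p,\\
O_p\cup\pi_-(C_i) & \text{for } i=p,\ldots,z+1,\\
O_p\cup D_i & \text{for } i=0,\ldots,r,\\
O_p\cup\pi_+(C_i) & \text{for } i=a-1,\ldots,p,\\
O_i\cup\pi_+(C_i) & \text{for } i=p,\ldots,z+1.
\end{array}
\]
The first starts at $X_{a-1}$ and the last ends at $X_{z+1}$. Each ends where
the next begins, because $\pi_-(C_{z+1})=K$ and $\pi_+(C_{a-1})=K'$. All the
sets are feasible in $H'$ by $(*)$. In the first and last sequences, consecutive
sets have a union of size at most $c$ by (\ref{eq-proj}) and (\ref{eq-cap}). In
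the other three, such a union has size at most $|O_p|+b\le c$. \qed
\end{proof}

\subsection{Finding Corridors}

We next show that a graph with many small minimal separators contains a long
corridor.

\begin{lemma}\label{lem-find}
There is a computable function $g$ and an FPT algorithm, parameterized by $k+t$,
that given a coloured graph $H$ returns one of the following:
\begin{itemize}
\item a corridor of width at most $k$ and length $L=12k+2$, or
\item a set $U$ of at most $g(k,t)$ vertices that contains, for all $i$ and $j$,
every inclusion-minimal set of at most $k$ vertices separating $A_i$ from $A_j$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\theta=k(L+1)^{2^{3k+t}}$. We treat each pair $(i,j)$ in turn. Form $H^+$
by adding a vertex $s$ adjacent to $A_i$ and a vertex $s'$ adjacent to $A_j$.

\smallskip\noindent\emph{Branching.}
We build a search tree whose nodes are triples $(P,Q,D)$ of disjoint vertex sets
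of $H^+$, with root $(\{s\},\{s'\},\emptyset)$. At a node, a \emph{separator} is
a set disjoint from $P\cup Q\cup D$ that separates $P$ from $Q$ in $H^+-D$. Let
$\nu$ be the minimum size of a separator, or $\infty$ if there is none. If
$|D|+\nu>k$, we stop. Otherwise, if $\nu=0$, we add $D$ to $U$ and stop. In the
remaining case we use flow computations to find the union $W$ of all minimum
separators. If $|W|<\theta$, we branch on the $3^{|W|}$ ways to distribute $W$
among $P$, $Q$, and $D$. If $|W|\ge\theta$, we return a corridor, as described
below.

The measure $2|D|+\nu$ grows in every branch. If $d\ge1$ vertices are added to
$D$, then $\nu$ drops by at most $d$. If none are, then $\nu$ grows, since a
separator for the child is a separator for the parent that avoids $W$. The tree
thus has depth at most $2k$, and $|U|\le t^2k\,3^{2k\theta}$.

Suppose that no corridor is returned, and let $Z$ be a minimal set of at most
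$k$ vertices separating $A_i$ from $A_j$. Follow the branches that put the
vertices of $Z$ into $D$, those reachable from $s$ in $H^+-Z$ into $P$, and all
others into $Q$. Along these branches $Z\setminus D$ is a separator, so we reach
a node with $\nu=0$. There $D\subseteq Z$ separates $s$ from $s'$, and hence
$Z=D\subseteq U$.

\smallskip\noindent\emph{A weak corridor.}
Suppose that $|W|\ge\theta$ at some node. By Menger's theorem, $H^+-D$ has $\nu$
paths from $P$ to $Q$ whose interiors are pairwise disjoint and avoid $P\cup Q$.
We fix these paths. Each minimum separator consists of one inner vertex from
each of them.

Given two minimum separators $Z$ and $Z'$, taking the later of their two
vertices on each fixed path gives another. To see this, let $v$ be the last
vertex of $Z\cup Z'$ on an arbitrary path from $P$ to $Q$ in $H^+-D$, say
$v\in Z$. If the vertex of $Z'$ on the fixed path through $v$ came after $v$, we
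could follow the fixed path to $v$ and the arbitrary path from there, avoiding
$Z'$.

Some fixed path contains $\theta/k$ vertices of $W$. Choose a minimum separator
through each, and combine each choice with the earlier ones as just described.
We obtain $\theta/k$ minimum separators that advance strictly on this path and
never retreat on the others. A non-decreasing sequence of length $N^2$ has a
constant or a strictly increasing subsequence of length $N$. Applying this to
each of the other paths, we obtain $Z_0,\ldots,Z_N$ with $N=L^{2^{2k+t}}$ that
advance strictly on $w\ge1$ paths and are constant on the rest. Let $Y$ consist
of $D$ and the constant vertices, so that $|Y|\le k$, and let
$K_h=Z_h\setminus Y$.

Let $R_h$ be the set of vertices reachable from $P$ in $H^+-D-Z_h$. On each
fixed path, $R_h$ contains exactly the vertices before $Z_h$. Thus $R_h$ misses
$Z_{h+1}$, and $R_h\cup K_h\subseteq R_{h+1}$. For $h\in[N]$, let $B_h$ be the
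subgraph of $H$ induced by $(R_h\cup K_h)\setminus R_{h-1}$. Conditions (C1) and
(C2) follow at once.

For (C3), note that all neighbours of $R_h$ lie in $R_h\cup K_h\cup Y$. Take an
edge that avoids $Y$ and has an endpoint in
$V(B)\setminus(K_0\cup K_N)=R_N\setminus(R_0\cup K_0)$. Neither endpoint lies in
$R_0$. If $h$ is least such that $R_h$ contains an endpoint, then the edge
belongs to $B_h$.

\smallskip\noindent\emph{A corridor.}
A weak corridor of length $N^2$ splits into $N$ consecutive \emph{blocks} of
length $N$. Each block is a weak corridor. We also obtain a weak corridor of
length $N$ by merging each block into one subgraph.

We first establish (C4). If some block has tracks in different components, we
pass to one such component of that block, which lowers the width, and repeat.
Otherwise we merge the blocks and keep in each only the component containing the
tracks. This takes at most $k$ rounds.

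We then treat the at most $k+t$ features one at a time. If a feature meets every
block, we merge the blocks. Otherwise we pass to a block that it misses. Both
operations preserve (C4), and they preserve (C5) for the features already
treated. Each of the at most $2k+t$ rounds takes the square root of the length,
so at least $L$ segments remain. We return the first $L$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm-pattern}]
We give a recursive procedure that takes a coloured graph $H$ and returns a
$k$-equivalent coloured graph $H^*$, together with a set $U$ for $H^*$ as in
Lemma~\ref{lem-find}.

Such an output lets us solve any pattern instance on $H$ with bound at most $k$.
Let $X$ be a minimal solution in $H^*$, and let $v\in X\cap V(H^*)$. Then
$\pat(X\setminus\{v\})$ contains a pair $(i,j)$ that $\pat(X)$ does not. Every
minimal subset of $X$ separating $A_i$ from $A_j$ contains $v$, and so $v\in U$.
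All minimal solutions therefore lie in $U\cup\Sigma$, and Fact~\ref{fact-chain}
applies.

The procedure first runs the algorithm of Lemma~\ref{lem-find}. If this yields a
set $U$, it returns $(H,U)$. Otherwise it merges the two central segments of the
corridor. This gives a centred corridor of width $w\le k$ whose middle $M$ has
$m\ge1$ vertices outside $K\cup K'$.

By Observation~\ref{obs-pairs} and Fact~\ref{fact-chain}, for $w\le c\le k$ the
question whether $\beta(M)\le c$ is a pattern instance with bound $c$. Its
coloured graph is $M-(K\cup K')$, has $2w$ colours, and does not depend on $c$.
One recursive call on this graph therefore lets us compute
$b=\min\{\beta(M),k+1\}$. Since $w+1\le b\le2w$, we can replace $M$ by
$\Lambda(w,b-w)$. The result is $k$-equivalent to $H$ by Lemmas~\ref{lem-lock}
and~\ref{lem-replace}, and we make a second recursive call on it.

If $H$ has $n$ vertices, the two calls are on $m$ and $n-m$ vertices, where
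$1\le m<n$. The total number of calls is thus $O(n)$, and each involves at most
$\max\{t,2k\}$ colours. \qed
\end{proof}

Taking $\Sigma$ in Observation~\ref{obs-pairs} to consist of $S$, $T$, and the
vertices of the requests, we obtain a first application.

\begin{corollary}\label{cor-multicut}
\textsc{Multicut Reconfiguration} is in FPT when parameterized by $k$ plus the
number of requests.
\end{corollary}

\subsection{Group Feedback Vertex Set}

Theorem~\ref{thm-pattern} does not apply directly to group-labelled graphs, as
the number of labels need not be bounded in $k$. We remove this obstacle by a
marking argument.

First note that a vertex $v$ can be made \emph{undeletable}. We replace it by
$k+1$ copies, each with all the edges of $v$, and join the copies by edges
labelled with the identity. A set $X$ of size at most $k$ misses some copy. So
it is feasible in the new graph exactly when $X$ without the copies is feasible
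in the old one. The new minimal solutions are therefore the old ones that
avoid~$v$.

\begin{theorem}\label{thm-group}
\textsc{Group Feedback Vertex Set Reconfiguration} parameterized by $k$ is in
FPT.
\end{theorem}

\begin{proof}
For each $z\in S$, we make $z$ undeletable and use the algorithm
of~\cite{CPP16} to look for a solution $S_z$ that avoids $z$. If there is none,
then $z$ lies in every solution. In that case we delete it from $G$, $S$, and
$T$, decrease $k$ by one, and start again. Otherwise let
$\Sigma=S\cup T\cup\bigcup_{z\in S}S_z$. Then $|\Sigma|\le k^2+2k$, and
$\Sigma\setminus\{z\}$ is feasible for every $z\in\Sigma$.

Let $C$ be a component of $G-\Sigma$, and let $z,z'\in\Sigma$ have neighbours in
$C$. An \emph{excursion} is a walk from $z$ to $z'$ whose interior is non-empty
and lies in $C$. Fix $v\in C$. All closed walks in $G[C\cup\{z\}]$ are null, so
all walks from $z$ to $v$ in this graph have the same label. The same holds for
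walks from $v$ to $z'$. An excursion can be made to visit $v$ by a detour that
retraces itself. Hence all excursions from $z$ to $z'$ through $C$ have the same
label $\gamma(C,z,z')$, which is the identity if $z=z'$.

For each ordered pair of distinct $z,z'\in\Sigma$, we choose $k+2$ different
values of $\gamma(\cdot,z,z')$, or all of them if there are fewer. For each
chosen value we mark $k+1$ components attaining it, or all of them if there are
fewer. Let $H$ be the union of the marked components, and let
$G'=G[\Sigma\cup V(H)]$.

We claim that $G$ and $G'$ have the same minimal solutions. It suffices to show
that if $|X|\le k$ and all closed walks of $G'-X$ are null, then so are those of
$G-X$. A closed walk that avoids $\Sigma$ is null. In any other closed walk of
$G-X$, consider an excursion from $z$ to $z'$ through an unmarked component $C$.
If $z=z'$, we drop the excursion. Otherwise, the value $\gamma(C,z,z')$ must
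have been chosen. For if it was not, then $k+2$ marked components have different
values, and $X$ misses two of them, which yields a non-null closed walk in
$G'-X$. Since $C$ is unmarked, $k+1$ marked components attain
$\gamma(C,z,z')$, and we reroute the excursion through one that $X$ misses. In
the end we have a closed walk of $G'-X$ with the same label, which proves the
claim.

We give $H$ one colour $A_{C,z}=N(z)\cap C$ for each marked component $C$ and
each $z\in\Sigma$, for a total of $O(k^8)$ colours. Given $X$, we start from
$G[\Sigma\setminus X]$. Whenever $z,z'\in\Sigma\setminus X$ and $\pat(X)$
contains the pair of colours $A_{C,z}$ and $A_{C,z'}$, we add an edge from $z$
to $z'$ labelled $\gamma(C,z,z')$. The set $X$ is feasible in $G'$ exactly when
all closed walks of the resulting graph are null. This condition can be tested
in polynomial time and has the monotonicity required of $\Phi$. The result
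follows from Fact~\ref{fact-chain} and Theorem~\ref{thm-pattern}. \qed
\end{proof}

\begin{corollary}\label{cor-main}
\textsc{Odd Cycle Transversal Reconfiguration}, \textsc{Subset Feedback Vertex
Set Reconfiguration}, and \textsc{Multiway Cut Reconfiguration} parameterized by
$k$ are in FPT. So are the versions of these problems, and of \textsc{Group
Feedback Vertex Set Reconfiguration}, in which edges are deleted.
\end{corollary}

\begin{proof}
The standard encodings preserve the minimal solutions, which is enough by
Fact~\ref{fact-chain}. For odd cycles, label every edge by $1\in\mathbb{Z}_2$.
For cycles through terminals, give each edge incident with a terminal its own
generator of a power of $\mathbb{Z}_2$. For \textsc{Multiway Cut} with terminals
$0,\ldots,r-1$, label the edges leaving terminal $i$ by $i\in\mathbb{Z}_r$, and
identify all terminals into one undeletable vertex. In both cases all other
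edges receive the identity.

For the edge versions, subdivide each edge and make the original vertices
undeletable. The label of an edge is placed on one of its two halves; for
\textsc{Multiway Cut}, we subdivide before labelling. \qed
\end{proof}

\section{Hardness Results}\label{sec-hard}

Lemma~\ref{lem-local} says that the position of a cut inside a corridor is
invisible from outside. Both reductions in this section work by making positions
visible, the first through requests and the second through one-way arcs.

In \textsc{Token Jumping}, we are given independent sets $I$ and $J$ of size $r$
in a graph. The question is whether $I$ can be changed into $J$ by exchanging
one vertex at a time while keeping the set independent. Parameterized by $r$,
this problem is $W[1]$-hard~\cite{IKOSUY20} and XL-complete~\cite{BGS21}. As
in~\cite{BDMMP25}, our reduction stores numbers as positions of tokens on paths.
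It shows that the number of requests cannot be dropped from the parameter in
Corollary~\ref{cor-multicut}.

\begin{theorem}\label{thm-multicut}
\textsc{Multicut Reconfiguration} parameterized by $k$ is XL-complete and
$W[1]$-hard.
\end{theorem}

\begin{proof}
Undirected connectivity can be decided in logarithmic space~\cite{R08}. Applying
this both to test solutions and to search the graph of solutions gives
membership in XL. For hardness, take an instance of \textsc{Token Jumping} on
the vertex set $[n]$, where $n\ge2$, and let $N=n^2$.

\smallskip\noindent\emph{A counter system.}
We use $r^2$ counters with values in $[N]$. A tuple $(x_1,\ldots,x_r)\in[n]^r$
is encoded by giving counter $(i,j)$ the value $(x_i-1)n+x_j$. A \emph{rule}
specifies for each counter a shift $\delta$ with $0\le\delta\le n+1$ and a guard
$F\subseteq[N-\delta]$. It applies when each counter lies in its guard, and it
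adds the shifts. The rule $\mathrm{inc}_i$ adds $n$ to all counters $(i,j)$ and
$1$ to all counters $(j,i)$, hence $n+1$ to $(i,i)$, and has the guards
$[N-\delta]$. On encodings, it increments $x_i$ if $x_i<n$, and its inverse
decrements $x_i$ if $x_i>1$; otherwise they do not apply.

The \emph{control graph} $\mathcal{Q}$ has nodes $q,q_1,\ldots,q_r,q^*$. Its
edges are oriented and carry rules. Traversing an edge applies its rule, or the
inverse if we go backwards. For each $i$, there is a loop with the rule
$\mathrm{inc}_i$ at $q_i$ and another at $q^*$. The edges $qq_i$ have zero
shifts, and their guards state that $x_1,\ldots,x_r$ are distinct and pairwise
non-adjacent. The edge $qq^*$ has zero shifts, and its guards state that every
$x_i$ lies in $J$.

A \emph{configuration} is a node together with a vector of counter values. The
start is $q$ with an encoding of $I$, and the goal is $q^*$ with the encoding of
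$(1,\ldots,1)$. A round trip from $q$ through $q_i$ performs an arbitrary jump
of the $i$th token, or none. Once at $q^*$, we can reach every encoding. So the
goal is reachable exactly for yes-instances.

We subdivide every edge and loop of $\mathcal{Q}$ into four edges. The second
carries the rule, and the others carry the identity rule. Now $\mathcal{Q}$ is
simple and has no triangles.

\smallskip\noindent\emph{Registers.}
For each node of $\mathcal{Q}$ and each counter we create a \emph{register}.
This is a path $a_0a_1\cdots a_{N+n+2}$ with the request $\{a_1,a_N\}$. It
\emph{holds} $x\in[N]$ if $a_x$ is its only deleted vertex. It then falls into a
\emph{lower} and an \emph{upper} part.

Consider an edge of $\mathcal{Q}$ and a counter with shift $\delta$ and guard
$F$. Let $a$ and $b$ be the registers of this counter at the tail and the head.
We add two vertices, called \emph{switches} of the edge. One is adjacent to the
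first vertex of $a$ and the last vertex of $b$, and the other to the last vertex
of $a$ and the first vertex of $b$. For each $u\in[N]$ we add the requests
\[
\{a_{u-1},b_{u+\delta}\},\qquad\{a_{u+1},b_{u+\delta}\},\qquad
\text{and, if } u\notin F,\quad\{a_{u-1},b_{u+\delta+1}\}.
\]
Suppose that $a$ holds $x$ and $b$ holds $y$. Call a request \emph{crossed} if
it joins the lower part of one register to the upper part of the other. We claim
that no request is crossed if and only if $x\in F$ and $y=x+\delta$.

If $y<x+\delta$, or $y>x+\delta$, or $y=x+\delta$ and $x\notin F$, then
respectively the first, second, or third request for $u=x$ is crossed.
Conversely, let $y=x+\delta$. A crossed request $\{a_i,b_j\}$ then has
$|j-i-\delta|\ge2$. It must be the third request for $u=x$, and so $x\notin F$.

\smallskip\noindent\emph{Control.}
To \emph{tie} two vertices is to join them by an edge and by a request, so that
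one of them must be deleted. We tie each switch $h$ to a new vertex $\bar h$. We
also add one vertex for each node and each edge of $\mathcal{Q}$. We tie every
two nodes, every two edges, and each node to each edge not incident with it.
Finally, we tie each edge $e$ to $\bar h$ for every switch $h$ of $e$.

Every feasible set contains one of $a_1,\ldots,a_N$ for each register $a$, one
of $h$ and $\bar h$ for each switch $h$, all but at most one node, and all but
at most one edge. These disjoint parts need a total of $\kappa=O(r^3)$ tokens.
Call a set \emph{tight} if it has exactly the required number of tokens in each
part and no others. We let $k=\kappa+1$.

A tight solution leaves one node $p$ and one incident edge $e$ undeleted; we
call them \emph{active}. It deletes $\bar h$, and hence not $h$, for each switch
$h$ of $e$. So no request of $e$ is crossed, and the vectors held at the ends of
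$e$ are related by the rule of $e$. We say that the solution \emph{represents}
the configuration formed by $p$ and the vector held at $p$. We let $S$ and $T$
be tight sets representing the start and the goal. In each, all nodes hold the
same vector, and only the switches of the active edge are undeleted.

\smallskip\noindent\emph{Correctness.}
A reconfiguration sequence alternates between the sizes $\kappa$ and $\kappa+1$.
Successive tight solutions in it are therefore equal, or differ by moving one
token within its part. Such a move cannot change the vector at the active node
$p$, since the unchanged vector at the other end of the active edge $e$
determines it. A move that changes $p$ takes it to the other end of $e$, which
is a step of the counter system. No other move affects the configuration
represented. So if $T$ is reachable from $S$, then the goal is reachable from
the start.

For the converse, consider a tight set that respects all ties. Suppose that its
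undeleted switches belong to one edge of $\mathcal{Q}$, or to two adjacent
edges, and that the rules of these edges are satisfied. Then the set is a
solution. Indeed, switches join only registers of the same counter, at no more
than three nodes. They connect lower parts to upper parts of adjacent registers,
and they never connect the two parts of one register. No request between
adjacent registers is crossed, and the outer two of three registers share no
request because $\mathcal{Q}$ has no triangles. In particular, $S$ and $T$ are
solutions.

Now let $p$ and $e$ be active, and suppose that the counter system can traverse
an edge $e'$ at $p$. If $e'\ne e$, we first write the resulting vector into the
registers at the other end of $e'$. We then move the tokens off the switches of
$e'$, make $e'$ active, and move the tokens back onto the switches of $e$. In
either case, we finish by making the other end of $e'$ active. Each move is an
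addition followed by a removal, and all the tight sets on the way are solutions.
On reaching the goal, we change to the active edge of $T$ in the same manner and
set the remaining registers as in $T$.

The reduction runs in logarithmic space, which completes the proof. \qed
\end{proof}

Theorem~\ref{thm-multicut} also holds when the vertices of requests may not be
deleted, since the requests can be moved to new pendant vertices.

For digraphs, we adapt the grids used in hardness proofs for \textsc{Directed
Multicut}~\cite{HJLMPSS23,PW18}. The length bound takes the place of weights,
and two bicliques in the spirit of~\cite{MNRSS17} force the sequence to exhibit
a solution to the source problem.

\begin{theorem}\label{thm-dfvs}
The bounded-length variant of \textsc{Directed Feedback Vertex Set
Reconfiguration} parameterized by $k$ is $W[1]$-hard.
\end{theorem}

\begin{proof}
We reduce from the following problem. We are given a bipartite graph with
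classes $L_1,\ldots,L_r$ on one side and $R_1,\ldots,R_r$ on the other, where
$r\ge2$ and each class is a copy of $[n]$. We must choose one vertex from each
class so that the chosen vertices form a biclique. \textsc{Clique} reduces to
this problem: join $x\in L_i$ to $y\in R_j$ if $i=j$ and $x=y$, or if $i\ne j$
and $xy$ is an edge. The problem is thus $W[1]$-hard in $r$. Let $w=2r^2+4$.

\smallskip\noindent\emph{Construction.}
A \emph{slider} has vertices $v_1,\ldots,v_{(n+1)w}$, divided into consecutive
groups $G_1,\ldots,G_{n+1}$ of size $w$. It has the arcs $v_iv_j$ for
$0<j-i\le w$ and all arcs from $G_{n+1}$ to $G_1$. A \emph{window} is a set of
$w$ consecutive vertices. No forward arc jumps over a window, whereas any fewer
consecutive vertices can be jumped. So a set meets all cycles of the slider
exactly when it contains a window. Each class receives an \emph{out-slider},
which is a slider, and an \emph{in-slider}, which is a slider with all arcs
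reversed.

We create a vertex for each edge of the bipartite graph. For classes $Z$ and
$Z'$ on opposite sides and $x\in Z$, we create a directed path called a
\emph{line} of $x$. It begins at a new vertex and then visits the edges between
$x$ and $Z'$, in decreasing order of their endpoints in $Z'$. We add all arcs
from the group $G_x$ of the out-slider of $Z$ to the first vertex of the line.
We also add all arcs from its last vertex to the group $G_{n+1-x}$ of the
in-slider of $Z$. The lines between $L_i$ and $R_j$ form the \emph{grid}
$(i,j)$, which is acyclic. Lines of vertices on the same side are pairwise
disjoint.

Each side has a \emph{gate} with vertices $p_1,\ldots,p_w,q_1,\ldots,q_w$, all
arcs $p_iq_j$, and the arcs $q_ip_i$. We add all arcs from the group $G_1$ of
each in-slider of that side to the vertices $p_i$. We also add all arcs from the
vertices $q_j$ to the group $G_1$ of each out-slider of that side.

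The set $S$ consists of the groups $G_{n+1}$ of all $4r$ sliders and the
vertices $p_i$ of both gates. The set $T$ has the vertices $q_i$ in place of the
vertices $p_i$. A cycle that avoids the gates lies in a single slider, and a
cycle through a gate uses some $p_i$ and some $q_j$. So $S$ and $T$ are
feasible. We let
\[
k=(4r+2)w+r^2+1\qquad\text{and}\qquad\ell=8r(n-1)w+2r^2+4w.
\]

\smallskip\noindent\emph{From a biclique to a sequence.}
If $x$ is chosen in a class, we shift the window of its out-slider to $G_{x+1}$
and that of its in-slider to $G_{n+2-x}$. The two distances add up to $(n-1)w$,
and a shift by one vertex takes two steps. Next we add the $r^2$ edges of the
biclique. In one gate after the other, we add $q_i$ and remove $p_i$ for
$i=1,\ldots,w$. Finally we remove the edges of the biclique and shift the
windows back. This takes $\ell$ steps and at most $k$ tokens.

Feasibility needs checking only while a gate is being changed, say that of the
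left side. The arcs $q_ip_i$ and the other gate are blocked. A cycle would thus
have to go from the gate through the out-slider of some $L_i$, a grid $(i,j)$,
and the in-slider of $L_i$. Let $x$ be chosen in $L_i$. The windows force the
cycle to enter the grid on a line of some $x'\le x$ and to leave it on a line of
some $x''\ge x$. Inside the grid, arcs on lines of $L_i$ preserve the endpoint
in $L_i$, and arcs on lines of $R_j$ decrease it. So the cycle follows the whole
line of $x$, and meets a deleted edge of the biclique.

\smallskip\noindent\emph{From a sequence to a biclique.}
Every solution has at least $w$ tokens in each slider and each gate. This leaves
at most $r^2+1<w/2$ \emph{extra} tokens. Fix a side, and let $X$ be the first
solution in the sequence that contains $w/2$ of the vertices $q_j$ of its gate.
The step producing $X$ added some $q_j$ while $p_j$ was present, so the gate
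holds an extra token. Moreover, $X$ misses some $q_j$, and it misses some $p_i$
because there are fewer than $w/2$ extra tokens.

The \emph{level} of a slider of this side is the number $a$ of values $x\in[n]$
for which $X$ contains no window inside $G_1\cup\cdots\cup G_x$. Suppose that
$X$ has $w+e$ tokens in the slider. We claim that the sequence spends at least
$4(n-a)w-2e$ steps on it.

The set $X$ contains a window at distance at least $(n-a)w$ from $G_{n+1}$. No
solution contains two disjoint windows of one slider. As one of any two
consecutive solutions contains the other, their windows intersect. Hence the
windows seen up to $X$ cover an interval, and at least $(n-a)w$ vertices of the
slider have been added by then. So at least $(n-a)w-e$ have been removed. The
same count applies backwards from $T$, which proves the claim.

Let $Z$ be a class of this side whose out-slider has level $a$ and whose
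in-slider has level $b$. Call $x\in Z$ \emph{open} if $x\le a$ and $n+1-x\le b$.
There are $o_Z=\max\{0,a+b-n\}$ open vertices. Each of the $r$ lines of an open
vertex meets $X$, since otherwise it would lie on a cycle through the two
sliders and the gate. Let $E$ be the number of extra tokens of $X$ in the
sliders of this side. Since the gate holds an extra token,
\begin{equation}\label{eq-open}
E+r\sum_Z o_Z\le r^2,
\end{equation}
where the sum ranges over the classes of this side. By the claim, the sliders of
this side take at least $4w\sum_Z(n-o_Z)-2E$ steps.

The gates take at least $4w$ steps. By (\ref{eq-open}), each side has
$\sum_Z o_Z\le r$ and $E\le r^2$. If some side had $\sum_Z o_Z<r$, the number of
steps would be at least $8r(n-1)w+4w-4r^2+4w>\ell$. So both sides have
$\sum_Z o_Z=r$, and hence $E=0$. This leaves at most $2r^2$ steps for the grids,
so at most $r^2$ grid vertices ever hold a token.

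In the grid $(i,j)$, at least $\max\{o_{L_i},o_{R_j}\}$ vertices hold a token at
some time. The averages $(o_{L_i}+o_{R_j})/2$ already add up to $r^2$. It
follows that all $o_Z$ are equal, and hence equal to $1$, and that exactly one
vertex of each grid ever holds a token. This vertex lies on a line of the open
vertex of $L_i$ and on a line of the open vertex of $R_j$, so it is an edge
between them. The open vertices thus form a biclique. \qed
\end{proof}

\section{Conclusions and Directions for Further Work}

Confining a reconfiguration sequence to the minimal solutions also works for
undirected cut problems, once long corridors have been replaced by locks. This
settles the parameterized complexity of reconfiguring \textsc{Odd Cycle
Transversal}, \textsc{Multiway Cut}, and \textsc{Subset} and \textsc{Group
Feedback Vertex Set} with respect to the solution size. It does not work for
\textsc{Multicut}, where requests allow the positions of two cuts to be
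compared.

Two gaps remain. Our replacement does not preserve the lengths of sequences, and
we do not know whether the bounded-length variants of the problems in
Corollary~\ref{cor-main} are in FPT. Conversely, Theorem~\ref{thm-dfvs} relies
on the length bound, and we leave open the complexity of \textsc{Directed
Feedback Vertex Set Reconfiguration} without one.

The dependence on $k$ in our algorithms is triply exponential in a polynomial,
and we have not tried to optimize it. It would be interesting to know whether
\textsc{Odd Cycle Transversal Reconfiguration} can be solved in time
$2^{k^{O(1)}}n^{O(1)}$.

\end{document}
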